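\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Coloring Grids by the Last Line
\footnote{Mathematics Subject Classification: Primary 03E05,
Secondary 03E50. Key Words and Phrases: $n$-grids, acceptable
colorings, elementary submodels, Davies trees.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An \emph{$n$-grid} is a set with $n$ equivalence relations such that
classes of different relations have finite intersection. A coloring
of its points with $n$ colors is \emph{acceptable} if each class of
the $i$-th relation has only finitely many points of color $i$. De la
Vega proved that such a coloring exists exactly when the grid is
\emph{twisted}, a condition on finite chains of elementary submodels.
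We give a short, self-contained proof, in which his tree of models is
replaced by one countable model for each finite set of points. We
also shorten his proof that a grid with no acceptable coloring embeds
every finite $n$-cube.
\end{abstract}

\section{Introduction}

Let $2\le n<\omega$, let $E_0,\dots,E_{n-1}$ be equivalence relations
on a set $A$, and write $[x]_i$ for the $E_i$-class of $x$. We refer
to the elements of $A$ as \emph{points} and to the classes as
\emph{lines}. The structure $\mathcal A=(A;E_i)_{i\in n}$ is an
\emph{$n$-grid} \cite{sch1} if $[x]_i\cap[x]_j$ is finite for every
point $x$ and all $i\ne j$. A map $\chi:A\to n$ is an
\emph{acceptable coloring} if, for each $i$, it takes the value $i$
only finitely often on each $E_i$-class. The basic examples of grids
are the \emph{$n$-cubes}: products of $n$ sets, with $E_i$ relating
the tuples that agree outside coordinate $i$.

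Kuratowski \cite{kur} showed that the cube $B^n$ has an acceptable
coloring if and only if $|B|<\aleph_{n-1}$, and Schmerl \cite{sch1}
determined which semialgebraic grids have one. For arbitrary grids
the answer was found by de la Vega, first for $n=3$ in \cite{dlv1}
and then in general in \cite{dlv2}. It uses the notion recalled in
Definition \ref{twisted}.

\begin{theorem}\label{dlv} \emph{(de la Vega)}
An $n$-grid has an acceptable coloring if and only if it is twisted.
\end{theorem}

The work lies in coloring a twisted grid. In \cite{dlv2} this is done
with a tree of elementary submodels, a method that goes back to
Davies \cite{dav} and is surveyed in \cite{ss}. Each uncountable
model is covered by a continuous chain of smaller ones, and the
models to which twistedness is applied are found by studying where
branches split. Schmerl \cite[Theorem 2.2]{sch2} later proved a
related characterization, for a wider class of structures, by
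induction on cardinality. He uses a different notion of twistedness,
itself defined by recursion on cardinality, so Theorem \ref{dlv}
needs a further argument from there.

Here we prove Theorem \ref{dlv}, with the original definition, by a
single recursion in which only countable models are chosen (Lemma
\ref{order} and Theorem \ref{main}). The point is to index the models
by the finite subsets of $A$ in colexicographic order. Each proper
initial segment of this order splits into finitely many intervals
that are closed under unions, and these intervals give the required
models at once. No tree, continuous chain or induction on cardinality
is needed. In the last section we derive the application to finite
cubes (Theorem \ref{cubes}).

What we offer in Lemma \ref{order} is the proof. The statement also
follows from a result of Milovich \cite[Lemma 3.17]{mil1}, who
obtains directed intervals of models from the cardinal normal form of
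an ordinal and a transfinite induction (see \cite[Section 2]{mil2}).
Ordering the lines by rank, and in type at most $\omega$ within a
rank, is taken from \cite{dlv2}. Coloring a point by its last line is
implicit there, and a countable version appears in
\cite[Lemma 1.2]{sch2}. The proof of the easy implication is de la
Vega's.

\section{Coloring twisted $n$-grids}

Fix an $n$-grid $\mathcal A$ and a large enough regular cardinal
$\theta$; any uncountable one with $\mathcal A\in H(\theta)$ will do.
By a \emph{model} we mean an elementary submodel $M$ of
$(H(\theta),\in)$ with $\mathcal A\in M$. We use three standard
facts: each countable subset of $H(\theta)$ is included in a
countable model, the union of a nonempty $\subseteq$-directed family
of models is a model, and a finite set belongs to a model if and only
if all its elements do. For a model $M$, a point $x$ and $i\ne j$ we
have
\begin{equation}\tag{$*$}
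x\in M \iff [x]_i\in M \text{ and } [x]_j\in M,
\end{equation}
because the two lines are definable from $x$ and $\mathcal A$, and
their intersection is a finite set containing $x$.

A \emph{chain} is a finite, possibly empty, set of models that is
linearly ordered by $\in$. A \emph{test set} is a chain with exactly
$n-1$ members.

\begin{definition}\label{twisted} \emph{(\cite{dlv2})}
The grid $\mathcal A$ is {\rm twisted} if, whenever $\mathcal M$ is a
test set and $k\in n$, each $E_k$-class has finite intersection with
$$X_k(\mathcal M)=\left\{x\in A\setminus{\textstyle\bigcup}\mathcal M:
[x]_i\in{\textstyle\bigcup}\mathcal M\text{ for all }i\ne k\right\}.$$
\end{definition}

The coloring will come from the following ordering, which exists in
every grid.

\begin{lemma}\label{order}
The lines of $\mathcal A$ can be well-ordered so that for every line
$L$ there is a chain $\mathcal N$ such that
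$L\notin\bigcup\mathcal N$ and all but finitely many predecessors of
$L$ belong to $\bigcup\mathcal N$.
\end{lemma}

\begin{proof}
Well-order $A$, and order its finite subsets colexicographically:
$s<t$ if the largest point of the symmetric difference of $s$ and $t$
lies in $t$. This is a well-order (it is the rule for comparing
Cantor normal forms), and it extends strict inclusion. For
$t\ne\emptyset$ let $t^-=t\setminus\{\min t\}$. The interval
$[t^-,t)$ consists of the sets obtained by adding to $t^-$ finitely
many points below $\min t$, so it is closed under binary unions.

By recursion on $t$, put
$$N_t=\bigcup\{M_s: t^-\le s<t\}\qquad(N_\emptyset=\emptyset)$$
and choose a countable model
$$M_t\supseteq t\cup\{N_t\}\cup\bigcup\{M_s:s\subsetneq t\}.$$
This is possible because $|N_t|\le|A|+\aleph_0<\theta$, so that
$N_t\in H(\theta)$. Since $M_s\cup M_u\subseteq M_{s\cup u}$, each
$N_t$ with $t\ne\emptyset$ is a directed union of models, and hence a
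model.

Every line through $x$ belongs to $M_{\{x\}}$, so we may define the
\emph{rank} of a line $L$ as the least $t$ with $L\in M_t$. Order the
lines by rank, arranging those of each rank in type at most $\omega$.

Let $L$ have rank $t$. For $j\le m=|t|$, let $t_j$ consist of the $j$
largest points of $t$, and put
$\mathcal N=\{N_{t_1},\dots,N_{t_m}\}$. This is a chain, since for
$1\le i<j\le m$ we have $t_j^-=t_{j-1}$ and
$$N_{t_i}\in M_{t_i}\subseteq M_{t_{j-1}}\subseteq N_{t_j}.$$
The intervals $[t_{j-1},t_j)$ partition $[\emptyset,t)$, so
$\bigcup\mathcal N=\bigcup_{s<t}M_s$. The lines in this set are
exactly those of rank less than $t$, and $L$ has only finitely many
predecessors of rank $t$.
\end{proof}

We can now prove Theorem \ref{dlv}.

\begin{theorem}\label{main}
The grid $\mathcal A$ is twisted if and only if it has an acceptable
coloring.
\end{theorem}

\begin{proof}
Assume that $\mathcal A$ is twisted, and order the lines as in Lemma
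\ref{order}. Give each point $x$ a color $k$ such that $[x]_k$ is the
last of the lines through $x$.

Fix $k$ and an $E_k$-class $L$. Let $\mathcal N$ be the chain
provided for $L$, and let $F$ be the finite set consisting of $L$ and
its predecessors outside $\bigcup\mathcal N$. Since $\mathcal A$ is a
grid, only finitely many $x\in L$ have $[x]_i\in F$ for some
$i\ne k$. Consider any other $x\in L$ of color $k$. For each $i\ne k$
the line $[x]_i$ precedes $L$ and is not in $F$, so we can pick a
member of $\mathcal N$ to which it belongs. From
$L\notin\bigcup\mathcal N$ and $(*)$ we get
$x\notin\bigcup\mathcal N$. By $(*)$ again, the $n-1$ models picked
are distinct. They therefore form a test set
$\mathcal M\subseteq\mathcal N$, and $x\in L\cap X_k(\mathcal M)$.
This last set is finite, and $\mathcal N$ has finitely many subsets.
Hence $L$ has finitely many points of color $k$, as required.

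Conversely, assume that an acceptable coloring exists, and let
$\mathcal M$ be a test set with members $M_0\in\dots\in M_{n-2}$. The
statement ``some acceptable coloring belongs to $M_i$ for all $i<j$''
has its parameters in $M_j$, so if it is true it has a witness in
$M_j$. By induction on $j$, there is an acceptable
$\chi\in\bigcap\mathcal M$. Let $x\in X_k(\mathcal M)$ and $i\ne k$.
The finite set $[x]_i\cap\chi^{-1}(i)$ is an element, and thus a
subset, of some member of $\mathcal M$. It therefore omits $x$, that
is, $\chi(x)\ne i$. So $X_k(\mathcal M)$ is included in
$\chi^{-1}(k)$, which has finite intersection with each $E_k$-class.
\end{proof}

\section{Finding cubes in $n$-grids}

An \emph{embedding} of one $n$-grid into another is an injection that
preserves each $E_i$ and its negation. As in \cite{dlv2}, we embed a
cube one dimension at a time, by stacking copies of a cube of lower
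dimension. Choosing the copies inside a model keeps them apart, and
this replaces the repeated passage to subsequences in the original
argument.

\begin{theorem}\label{cubes} \emph{(de la Vega)}
If $\mathcal A$ is not twisted, or equivalently has no acceptable
coloring, then every finite $n$-cube embeds into $\mathcal A$.
\end{theorem}

\begin{proof}
It suffices to embed $l^n$ for $1\le l<\omega$. Take a test set
$\mathcal M$ with members $M_0\in\dots\in M_{n-2}$, an index $k$ and
an $E_k$-class $L$ such that $L\cap X_k(\mathcal M)$ is infinite. For
each $x$ in this set, assign to every $i\ne k$ a member of
$\mathcal M$ to which $[x]_i$ belongs. By $(*)$ this is a bijection
from $n\setminus\{k\}$ onto $\mathcal M$, and infinitely many $x$
give the same bijection. The symmetry of $l^n$ allows us to renumber
the relations, so we may assume that $k=n-1$ and that this bijection
is $i\mapsto M_i$. For $j<n$ let
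$$Y_j=\{x\in A: x\notin M_i\text{ and }[x]_i\in M_i
\text{ for all }i<j\}.$$
Then $L\cap Y_{n-1}$ is infinite, and $Y_{j+1}\subseteq Y_j\in M_j$
for $j<n-1$. We show by downward induction on $j$ that the $n$-cube
$Q_j=\{0\}^j\times l^{n-j}$ embeds into $Y_j$. The case $j=0$ is the
theorem.

For $j=n-1$ we need $l$ points of $L\cap Y_{n-1}$, no two of which
are $E_i$-related for any $i<n-1$. They can be picked in turn, as
each choice rules out only finitely many points of $L$.

Now let $j<n-1$ and let $\varphi$ embed $Q_{j+1}$ into $Y_{j+1}$. Put
$\delta(t)=[\varphi(t)]_j$. The finite function $\delta$ belongs to
$M_j$, and it is injective because $E_j$ is equality on $Q_{j+1}$. We
choose embeddings $\varphi_0,\dots,\varphi_{l-1}\in M_j$ of $Q_{j+1}$
into $Y_j$ such that, for all $t,u\in Q_{j+1}$,
\begin{itemize}
\item[$a)$] $[\varphi_r(t)]_j=\delta(t)$, and
\item[$b)$] $[\varphi_r(t)]_i\ne[\varphi_q(u)]_i$ whenever $q<r$ and
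$i\ne j$.
\end{itemize}
Once $\varphi_q$ has been chosen for all $q<r$, the conditions on the
embedding $\varphi_r$ have their parameters in $M_j$. They are
satisfied by $\varphi$ itself: for $b)$, note that $(*)$ gives
$[\varphi_q(u)]_i\in M_j$ and $[\varphi(t)]_i\notin M_j$. By
elementarity they are satisfied by some $\varphi_r\in M_j$.

Write $t^r$ for the point of $Q_j$ obtained from $t\in Q_{j+1}$ by
changing coordinate $j$ to $r$, and define $\psi:Q_j\to Y_j$ by
$\psi(t^r)=\varphi_r(t)$. By $a)$, the points $\psi(t^r)$ and
$\psi(u^q)$ are $E_j$-related exactly when $t=u$. By $b)$, for
$i\ne j$ they are $E_i$-related exactly when $r=q$ and
$t\mathrel{E_i}u$. These are also the conditions for $t^r$ and $u^q$
to be so related in $Q_j$. Finally, $\psi$ is injective, since two
points of a cube that are related by every $E_i$ coincide.
\end{proof}

The converse of Theorem \ref{cubes} fails, since by Kuratowski's
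theorem $\omega^n$ has an acceptable coloring. For a strengthening of
Theorem \ref{cubes}, and for its extension to structures whose lines
may have infinite intersections, see \cite[Section 4]{sch2}.

\end{document}
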